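\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xurl}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}

\title{Robustly many repeated distances without split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Pohoata, and Zhu proved that, for some $\delta>0$ and every $n$, there is a set of $n$ points in the plane in which each subset $A$ with $|A|\ge2$ determines some distance $\gtrsim |A|^2/n^{1-\delta}$ times. We give a simpler proof. Their sieve over prime ideals is replaced by a double count of pairs of points lying in a common dyadic rectangle. No split primes, ideals, congruences, or units enter the argument, and the only non-elementary input is the classical existence of a real quadratic field with an infinite $2$-class field tower.
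\end{abstract}

\maketitle

\section{Introduction}

Some integers up to $x$ can be written as a sum of two squares in as many as $\exp(c\log x/\log\log x)$ ways. From this, Erd\H{o}s \cite{Erdos46} deduced that a square grid with $n$ points has a distance of multiplicity at least $n\exp(c\log n/\log\log n)$, and he conjectured that no planar set does much better.

The same gain persists in all subsets of the grid. For a finite set $A\subset\R^2$, put
\[
\mu(A)=\max_{\lambda>0}\#\{(a,b)\in A\times A: |a-b|=\lambda\}.
\]
We write $f\gtrsim g$ when $f/g$ is bounded below by a positive absolute constant.

\begin{theorem}[Croot-Mao-Pohoata-Sheffer-Yip \cite{CMPSY}]\label{thm:grid}
For some absolute $c>0$, each subset $A$ of the $\sqrt n\times\sqrt n$ grid with $|A|\ge2$ satisfies
\[
\mu(A)\gtrsim\frac{|A|^2}{n}\exp\left(c\frac{\log n}{\log\log n}\right).
\]
\end{theorem}

In 2026, OpenAI \cite{OpenAI,Remarks} refuted Erd\H{o}s's conjecture using number fields of large degree. Building on this and on \cite{Pohoata}, Lee, Pohoata, and Zhu \cite[Theorem~2]{LPZ} then improved the gain in Theorem~\ref{thm:grid} to a power of $n$, for a suitable point set.

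\begin{theorem}[Lee-Pohoata-Zhu]\label{thm:main}
There is an absolute constant $\delta>0$ such that, for every positive integer $n$, some $n$-point set $P\subset\R^2$ satisfies
\[
\mu(A)\gtrsim\frac{|A|^2}{n^{1-\delta}}\qquad\text{for all }A\subseteq P\text{ with }|A|\ge2.
\]
\end{theorem}

The proof in \cite{LPZ} needs a tower of bounded root discriminant in which infinitely many primes $p\equiv1\pmod4$ split completely. This tower is obtained by modifying the proof of a theorem of Hajir, Maire, and Ramakrishna \cite{HMR} with the help of the Chebotarev density theorem. The argument then factors these primes, builds sublattices by the Chinese remainder theorem, counts points of ideals in boxes, and evaluates a sum over ideal divisors.

In this note we prove Theorem~\ref{thm:main} without any of these steps. All the gain comes from the real embeddings, which every totally real field has in full supply. So the original tower of Golod and Shafarevich suffices, and the sieve reduces to cutting squares into rectangles and summing a geometric series. The proof is also explicit: $\delta=10^{-15}$ is admissible.

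\subsection*{Applications}
We recall why Theorem~\ref{thm:main} is of interest. If $A$ has no isosceles triangle (degenerate ones included), then the pairs at each distance form a matching, and $\mu(A)\le|A|$. If all distances in $A$ are distinct, then $\mu(A)=2$. These two observations and the choice $A=P$ give the following.

\begin{corollary}[\cite{LPZ}]
For $n\ge2$, the set $P$ of Theorem~\ref{thm:main} has these properties.
\begin{enumerate}
\item Some distance occurs $\gtrsim n^{1+\delta}$ times in $P$.
\item Its subsets with no isosceles triangle have size $\lesssim n^{1-\delta}$.
\item Its subsets with no repeated distance have size $\lesssim n^{(1-\delta)/2}$.
\end{enumerate}
\end{corollary}

Part (1) contradicts the unit distance conjecture, while (2) and (3) settle questions from \cite{Erdos80} and \cite{CFGHUZ}.

\subsection*{Proof sketch}
After one axis is stretched, squared distances are values of the form $x^2+\sqrt m\,y^2$, with $m$ a fixed integer. Its Galois conjugate $x^2-\sqrt m\,y^2$ is a product $uv$ of two real linear forms. Cut a square of side $X$ in the $(u,v)$-plane into $2^k$ congruent axis-parallel rectangles. By Cauchy-Schwarz, in any large set roughly a $2^{-k}$ fraction of the pairs, or more, share a rectangle. The difference of such a pair has $|uv|\le X^2/2^k$. But there are $k+1$ ways to cut the square like this, one for each dyadic aspect ratio. So the values in this short interval should receive about $k+1$ times their share of the pairs. A pair may be counted in several of the dissections. However, each additional one halves the bound on $|uv|$, so the overcounting costs only a factor $\sum_{i\ge0}2^{-i}=2$.

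A totally real field of degree $2s$ containing $\sqrt m$ has $s$ embeddings in which the form factors, and using all of them gains $(k+1)^s$. If the root discriminant is bounded, the losses are $O(1)^s$, uniformly in $k$. We therefore fix a large $k$ and take $s\asymp\log n$.

\subsection*{Earlier work}
The scheme of counting collisions in many partitions, and controlling the overcount through the value of the form, is that of \cite[Lemma~2.1]{CMPSY} and \cite[\S3]{LPZ}. Our choice of the degree also follows \cite{LPZ}, and Lemma~\ref{lem:lattice} is a standard estimate of the kind used in \cite{Remarks,BSSZ}.

Archimedean places have replaced split primes before. Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ} used units for this purpose in the sum-product problem. The manuscript \cite{Tori} uses norm-one units over fields of mixed signature to obtain $n^{1+c\log\log\log n/\log\log n}$ unit distances, so the idea of letting the distance form split at many infinite places is already present there; see also the exposition \cite{Tao}. In \cite{MT}, a gain over $\R$ is amplified along the real embeddings of a tower to disprove the local Mizohata-Takeuchi conjecture. Dyadic rectangles of a fixed area go back to Roth's work on discrepancy \cite{Roth}, and grids with reciprocal meshes in the two linear factors of the distance form occur in recent upper bounds for unit distances (see \cite[\S4.1]{Solymosi}). Our contribution is the archimedean sieve in Lemma~\ref{lem:sieve}, which applies to arbitrary subsets. We know of no earlier proof of Theorem~\ref{thm:main} that avoids split primes.

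\section{Algebraic Number Theory}

Throughout, $m=2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$ and $F=\Q(\theta)$, where $\theta^2=m$. We write $\Delta_K$ for the discriminant of a number field $K$, so that $\Delta_F=4m$. Our one black box is the following textbook consequence of the Golod-Shafarevich theorem \cite{GS}.

\begin{proposition}\label{prop:tower}
For every power of two $s\ge1$, there is a totally real field $K\supseteq F$ with $[K:F]=s$ and $\Delta_K=(4m)^s$.
\end{proposition}

\begin{proof}
A real quadratic field in which at least eight primes ramify has an infinite Hilbert $2$-class field tower \cite{Roquette}. Hence $F$ has Galois extensions of arbitrarily large $2$-power degree that are unramified at all places, finite and infinite. A finite $2$-group has subgroups of every index dividing its order, so $F$ has such an unramified extension $K$, not necessarily Galois, of degree exactly $s$. This $K$ is totally real, and $\Delta_K=\Delta_F^s$.
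\end{proof}

Fix such a field $K$, and let $\gamma=m^{1/4}>0$. Number the embeddings $\sigma_1,\dots,\sigma_{2s}\colon K\to\R$ so that $\sigma_j(\theta)=-\gamma^2$ for $j\le s$ and $\sigma_j(\theta)=\gamma^2$ for $j>s$. Define injective additive maps $\varphi_j\colon\OK^2\to\R^2$ by
\[
\varphi_j(x,y)=\bigl(\sigma_j(x)+\gamma\sigma_j(y),\ \sigma_j(x)-\gamma\sigma_j(y)\bigr).
\]
Say that $A\subset\OK^2$ has \emph{width $X$} if each $\varphi_j(A)$ lies in a translate of the square $[0,X)^2$. We need a lower bound for the number of points and an upper bound for the number of distances.

\begin{lemma}\label{lem:lattice}
Let $C=16m^{3/2}$.
\begin{enumerate}
\item For every $X>0$, some set of width $X$ has at least $(X^4/C)^s$ elements.
\item If $r_1,\dots,r_{2s}\ge1$, then at most $\prod_{j}(3r_j)$ elements $\lambda\in\OK$ satisfy $|\sigma_j(\lambda)|\le r_j$ for all $j$.
\end{enumerate}
\end{lemma}

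\begin{proof}
The Minkowski embedding of $\OK$ is a lattice of covolume $\Delta_K^{1/2}$ (see \cite[Proposition~4.26]{Milne}). So $(\varphi_1,\dots,\varphi_{2s})$ maps $\OK^2$ onto a lattice in $\R^{4s}$ of covolume $(2\gamma)^{2s}\Delta_K=C^s$. A random translate of $[0,X)^{4s}$ contains $X^{4s}/C^s$ lattice points on average, which gives (1).

The difference of two distinct elements of $\OK$ has a nonzero integer norm, so it has absolute value at least $1$ in some embedding. Hence each $\lambda$ in (2) is determined by the integers $\lfloor\sigma_j(\lambda)+r_j\rfloor$. The $j$th of these takes at most $2r_j+1\le3r_j$ values.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $q(x,y)=x^2+\theta y^2$. If $z\in\OK^2$ and $\varphi_j(z)=(u,v)$, then $q(z)\in\OK$ and
\begin{equation}\label{eq:form}
\sigma_j(q(z))=
\begin{cases}
uv&\text{if }j\le s,\\
(u^2+v^2)/2&\text{if }j>s.
\end{cases}
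\end{equation}
We place a finite set $A\subset\OK^2$ in the plane by means of $\varphi_{2s}$, and write $\mu(A)$ for $\mu(\varphi_{2s}(A))$. By \eqref{eq:form}, the value $q(a-b)$ determines the distance between $\varphi_{2s}(a)$ and $\varphi_{2s}(b)$. So each $\lambda\in\OK$ equals $q(a-b)$ for at most $\mu(A)$ ordered pairs of distinct $a,b\in A$.

\begin{lemma}\label{lem:sieve}
Let $k$ be a positive integer and $X\ge2^k$. If $A\subset\OK^2$ has width $X$ and $|A|\ge2^{ks+1}$, then
\[
\mu(A)\ge\frac{|A|^2}{2}\left(\frac{k+1}{18X^4}\right)^s.
\]
\end{lemma}

\begin{proof}
For $j\le s$ and $t\in\{0,\dots,k\}$, cut the square containing $\varphi_j(A)$ into $2^k$ half-open rectangles with horizontal side $2^{-t}X$ and vertical side $2^{t-k}X$. For distinct $a,b\in A$, let $T_j(a,b)$ be the set of those $t$ for which $\varphi_j(a)$ and $\varphi_j(b)$ lie in the same rectangle. We estimate
\[
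N=\sum_{a\ne b}\ \prod_{j=1}^s|T_j(a,b)|
\]
in two ways.

First, $N$ counts the choices of $a\ne b$ and $(t_1,\dots,t_s)$ with $t_j\in T_j(a,b)$ for all $j\le s$. Each of the $(k+1)^s$ vectors $(t_1,\dots,t_s)$ sorts $A$ into at most $2^{ks}$ classes, according to the $s$ rectangles that a point occupies. By Cauchy-Schwarz,
\begin{equation}\label{eq:lower}
N\ge(k+1)^s\left(\frac{|A|^2}{2^{ks}}-|A|\right)\ge\frac{|A|^2}{2}\left(\frac{k+1}{2^k}\right)^s.
\end{equation}

Second, $N$ counts the choices of $a\ne b$ and $(i_1,\dots,i_s)\in\{0,\dots,k\}^s$ with $i_j<|T_j(a,b)|$ for all $j\le s$. Given such a choice, put $\lambda=q(a-b)$. For $j\le s$, the set $T_j(a,b)$ has elements $t,t'$ with $t'-t\ge i_j$. Use $t'$ to bound the first coordinate of $\varphi_j(a-b)$, and $t$ to bound the second. Then \eqref{eq:form} gives
\[
|\sigma_j(\lambda)|\le2^{-t'}X\cdot2^{t-k}X\le2^{-k-i_j}X^2.
\]
For $j>s$ it gives $|\sigma_j(\lambda)|\le X^2$. All these bounds are at least $1$, since $X\ge2^k$. So Lemma~\ref{lem:lattice}(2) bounds the number of possible $\lambda$ for each $(i_1,\dots,i_s)$, and each $\lambda$ comes from at most $\mu(A)$ pairs. Therefore
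\begin{equation}\label{eq:upper}
N\le\mu(A)\,(3X^2)^s\left(\sum_{i=0}^k\frac{3X^2}{2^{k+i}}\right)^s\le\mu(A)\left(\frac{18X^4}{2^k}\right)^s.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} proves the lemma.
\end{proof}

The theorem follows once $k$ is large enough to outweigh $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\lceil36C\rceil$ and $\delta=1/(8k)$. As $m<10^7$, we have $k<10^{14}$ and $\delta>10^{-15}$. The implied constant absorbs all $n<2^{4k}$, so assume $n\ge2^{4k}$. Choose the power of two $s$ for which
\[
2^{4ks}\le n<2^{8ks},
\]
and take $K$ from Proposition~\ref{prop:tower}. Define $X>0$ by $(X^4/C)^s=n$, so that $X\ge2^k$. By Lemma~\ref{lem:lattice}(1), there is an $n$-element subset of $\OK^2$ of width $X$. Let $P$ be its image under $\varphi_{2s}$.

Consider $A\subseteq P$ with $|A|\ge2$. If $|A|\ge2n^{1/4}$, then $|A|\ge2^{ks+1}$, and Lemma~\ref{lem:sieve} yields
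\[
\mu(A)\ge\frac{|A|^2}{2n}\left(\frac{k+1}{18C}\right)^s\ge\frac{2^s|A|^2}{2n}\ge\frac{|A|^2}{2n^{1-\delta}}.
\]
If $|A|<2n^{1/4}$, then $|A|^2/(2n^{1-\delta})<2\le\mu(A)$, and the same bound holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Remarks}
N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang, and M. M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695 (2026).

\bibitem{Tori}
Anthropic, \emph{Integral points on norm-one tori and the Erd\H{o}s unit-distance exponent}, manuscript, \url{https://www-cdn.anthropic.com/files/4zrzovbb/website/ca35f196125c899a5ad11f011080202a652aef02.pdf}.

\bibitem{BSSZ}
T. F. Bloom, W. Sawin, C. Schildkraut, and D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781 (2026).

\bibitem{MT}
H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov, and R. Zhang, \emph{Power loss for the local Mizohata-Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465 (2026).

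\bibitem{CFGHUZ}
D. Conlon, J. Fox, W. Gasarch, D. G. Harris, D. Ulrich, and S. Zbarsky, \emph{Distinct volume subsets}, SIAM J. Discrete Math. \textbf{29} (2015), 472--480.

\bibitem{CMPSY}
E. Croot, J. Mao, C. Pohoata, A. Sheffer, and C. H. Yip, \emph{A combinatorial large sieve for Sidon sets, distances, and norm forms}, arXiv:2606.17487 (2026).

\bibitem{Erdos46}
P. Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem{Erdos80}
P. Erd\H{o}s, \emph{A survey of problems in combinatorial number theory}, Ann. Discrete Math. \textbf{6} (1980), 89--115.

\bibitem{GS}
E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{HMR}
F. Hajir, C. Maire, and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. \textbf{45} (2021), 321--345.

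\bibitem{LPZ}
S. Lee, C. Pohoata, and D. G. Zhu, \emph{The Minkowski grid has robustly many repeated distances}, arXiv:2607.05374 (2026).

\bibitem{Milne}
J. S. Milne, \emph{Algebraic Number Theory}, course notes (2020), \url{https://www.jmilne.org/math/CourseNotes/ANT.pdf}.

\bibitem{OpenAI}
OpenAI, \emph{Planar point sets with many unit distances}, preprint (2026).

\bibitem{Pohoata}
C. Pohoata, \emph{Split primes and the Elekes-R\'onyai problem}, arXiv:2606.13619 (2026).

\bibitem{Roquette}
P. Roquette, \emph{On class field towers}, in Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 231--249.

\bibitem{Roth}
K. F. Roth, \emph{On irregularities of distribution}, Mathematika \textbf{1} (1954), 73--79.

\bibitem{Solymosi}
J. Solymosi, \emph{Rich unit circles and planar unit distances}, arXiv:2612.46499.

\bibitem{Tao}
T. Tao, \emph{A digestion of unit distance constructions}, blog post (2026), \url{https://terrytao.wordpress.com/2026/07/03/a-digestion-of-unit-distance-constructions/}.

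\end{thebibliography}

\end{document}
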